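# The parabolic Anderson model in a reversible dynamic random environment: intermittency and localization without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the parabolic Anderson equation $\partial u/\partial t=\kappa\Delta u+\xi u$ on $\mathbb Z^d$, where $\xi$ is a local function of a reversible finite-range interacting particle system in equilibrium. For $d=1,2$ we prove that the quenched and the annealed Lyapunov exponents satisfy $\lambda_0<\lambda_1<\lambda_2<\cdots$ for *every* $\kappa>0$, provided that no configuration freezes the potential. No mixing, spectral gap or monotonicity is assumed.

For every stochastic Ising model in $d=1,2$, at any temperature and for any $\kappa>0$, we deduce *geometric intermittency*: during a positive fraction of the time, a bounded number of sites carries nearly all the mass of the solution. The fraction is one when the Gibbs measure is unique, which includes the critical planar Ising model. The restriction on the dimension is sharp. For exponentially mixing stochastic Ising models in $d\ge3$, the solution localizes for small $\kappa$, while for large $\kappa$ it delocalizes and $\lambda_0=\lambda_1$.

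The main idea is that, under the annealed path measure, the random walk slows down the Poisson clocks that drive the environment around it. Reversibility gives this effect a sign, and a multiscale statistic of the clocks detects it.

## 1. Introduction and main theorems

The central question about the parabolic Anderson model is whether its solution spreads out or concentrates on a few peaks. This is well understood for large classes of static potentials and of potentials that are independent in time. Much less is known when the potential is generated by an interacting particle system. This paper treats reversible systems.

Section 1.1 introduces the model and Section 1.2 states the results. The terms used there are defined in Section 1.3. Section 1.4 describes earlier work and the proof.

### 1.1 Parabolic Anderson model

Let $\kappa\in(0,\infty)$ and let $u$ solve
$$\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\xi(x,t)u(x,t),\qquad u(\cdot,0)=\delta_0, \tag{1.1}$$
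where $\Delta f(x)=\sum_{|e|_1=1}[f(x+e)-f(x)]$. Let $\Omega=\Sigma^{\mathbb Z^d}$ with $\Sigma$ finite, and put $(\tau_x\eta)(y)=\eta(x+y)$. A function on $\Omega$ is *local* if it depends on finitely many spins. The standing assumptions are:

- ▶ $(\eta_t)_{t\ge0}$ is a reversible particle system on $\Omega$, started from its equilibrium $\pi$ (Definition 1.5).
- ▶ $\xi(x,t)=V(\tau_x\eta_t)$ for a non-constant local function $V$.

Let $X$ be the random walk with generator $\kappa\Delta$, with expectation $\mathrm E_z$ when $X_0=z$. The Feynman–Kac formula and the reversibility of $X$ give
$$u(x,t)=\mathrm E_0\Big[e^{\int_0^t\xi(X_s,s)\,ds}\,\mathbf 1\{X_t=x\}\Big].$$
Put $U(t)=\sum_xu(x,t)$ and $\bar u(x,t)=u(x,t)/U(t)$. The *quenched* and *annealed Lyapunov exponents* are
$$\lambda_0=\lim_{t\to\infty}\frac1t\log U(t),\qquad \lambda_p=\lim_{t\to\infty}\frac1{pt}\log\mathbb E[U(t)^p],\quad p\in\mathbb N. \tag{1.2}$$
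Here $\mathbb E$ averages over the environment, and we write $\mathbb E_\eta$ when $\eta_0=\eta$. By Lemma A.1 these limits exist, $\lambda_0$ is a.s. constant, and they are unchanged when $U(t)$ is replaced by $u(0,t)$.

### 1.2 Main theorems and examples

**Theorem 1.1.** *If $d\le2$ and $\xi$ is non-freezing, then for every $\kappa>0$,*
$$\lambda_0<\lambda_1<\lambda_2<\cdots. \tag{1.3}$$

We say that the solution *localizes with frequency $\alpha$* if for every $\varepsilon>0$ there is a $k\in\mathbb N$ such that
$$\liminf_{t\to\infty}\frac1t\int_0^t\mathbf 1\Big\{\max_{A\subset\mathbb Z^d,\,|A|=k}\ \sum_{x\in A}\bar u(x,s)\ge1-\varepsilon\Big\}\,ds\ \ge\ \alpha-\varepsilon\qquad\text{a.s.} \tag{1.4}$$

**Theorem 1.2.** *If $d\le2$ and $\eta$ is a stochastic Ising model, then for every $\kappa>0$ the solution localizes with some frequency $\alpha>0$. If the Gibbs measure is unique, then it localizes with frequency $1$.*

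**Theorem 1.3.** *Let $d\ge3$ and let $\eta$ be an exponentially mixing stochastic Ising model.*

*(i) For all small $\kappa$, (1.3) holds and the solution localizes with frequency $1$.*

*(ii) For every $p\ge2$ there is a $\kappa_p<\infty$ such that, for $\kappa\ge\kappa_p$, we have $\lambda_0=\lambda_1=\dots=\lambda_p$ and $\max_x\bar u(x,t)\to0$ a.s.*

**Example 1.4.**

(e1) Theorems 1.1–1.2 apply to independent spin flips, and to Glauber dynamics of Ising and Potts models at every positive temperature, in every ergodic phase. The Gibbs measure is unique in $d=1$, and for the planar nearest-neighbor Ising ferromagnet at and above the critical temperature.

(e2) Theorem 1.1 also applies to reversible superpositions of Glauber and Kawasaki dynamics, and to Glauber dynamics of the hard-core lattice gas with $V(\eta)=\eta(0)$.

(e3) Theorem 1.3 applies to the heat-bath dynamics of the nearest-neighbor Ising ferromagnet at every temperature above the critical one. There the influence of the boundary decays exponentially [DRT19], so the evolutions from all plus and all minus couple exponentially fast at each site [MO94]. Finite speed of propagation then gives Definition 1.8.

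### 1.3 Definitions

Write $B_R=[-R,R]^d\cap\mathbb Z^d$ and $V_z=V\circ\tau_z$.

**Definition 1.5 [Reversible particle system].** Each site carries an independent rate-one Poisson clock. When the clock at $x$ rings, the spins in $x+B_r$ are *updated*: they are replaced by a function of their current values and of an independent uniform mark. The rule is the same at all sites, and $\mathsf P_x$ denotes the resulting Markov kernel. The measure $\pi$ is invariant and ergodic under translations, and each $\mathsf P_x$ is self-adjoint on $L^2(\pi)$.

Up to a change of the time unit, every translation-invariant finite-range dynamics in detailed balance with $\pi$ has this form. Put
$$L_x=\mathsf P_x-1,\qquad L_D=\sum_{x\in D}L_x,\qquad \mathcal E_D(f,g)=-\langle f,L_Dg\rangle,\qquad \mathcal E_D(f)=\mathcal E_D(f,f),$$
and omit $D$ when $D=\mathbb Z^d$. We use two standard facts [L85, Chapters I and IV]. First, $L$ is self-adjoint on $L^2(\pi)$, with the local functions as a core. Second, influence has *finite speed of propagation*: for $R\ge Ct$, the spin at $x$ up to time $t$ is determined by the initial spins, clocks and marks in $x+B_R$, except with probability at most $Ce^{-R}$.

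**Definition 1.6 [Non-freezing].** The field $\xi$ is non-freezing if, from every configuration in the support of $\pi$, some finite sequence of updates changes some $V_z$ with positive probability.

For $\Sigma\subset\mathbb R$ and $V(\eta)=\eta(0)$, this says that the support of $\pi$ contains no absorbing configuration.

**Definition 1.7 [Stochastic Ising model].** The system is a stochastic Ising model if $\mathsf P_x$ changes only the spin at $x$, gives positive probability to every new value, and satisfies detailed balance for a real-valued translation-invariant interaction of range at most $r$.

In this case $\pi$ is a Gibbs measure and $\xi$ is non-freezing. Any finite $\Sigma$ is allowed.

**Definition 1.8 [Exponential mixing].** Run two copies of the system with the same clocks and marks. Let $q_t(y)$ be the supremum, over initial configurations that differ only at $0$, of the probability that the copies differ at $y$ at time $t$. The system is exponentially mixing if $a(t)=\sum_yq_t(y)$ decays exponentially.

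### 1.4 Discussion

**1.** Erhard, den Hollander and Maillard [EdHM13] proved that $\lambda_0\to\mathbb E\,\xi(0,0)$ as $\kappa\to\infty$ under a multiscale mixing condition. Their stated aim was a qualitative picture for general dynamic environments, and they left the verification of the condition for the stochastic Ising model open. Theorems 1.1–1.2 describe the solution at every finite $\kappa$ and need no such condition. They show that in $d\le2$ the averaging suggested by their limit is never completed.

**2.** For white noise, Carmona and Molchanov [CM94] found the dichotomy between $d\le2$ and $d\ge3$ for the annealed exponents. For directed polymers in an i.i.d. environment, $\lambda_0<\lambda_1$ is due to Comets and Vargas [CV06] in $d=1$ and to Lacoin [La10] in $d=2$. Bertin [B12] treated white noise. The link with localization goes back to [CH02, CSY03], and Bates and Chatterjee [BC20] proved the analogue of (1.4) with $\alpha=1$. All these results use independence in time.

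For particle systems, Gärtner, den Hollander and Maillard [GdHM07] noted that a geometric picture of intermittency was missing. In [GdHM10] they proved $\lambda_0<\lambda_1$ for independent random walks in the regime where $\lambda_1=\infty$, and conjectured a gap in low dimensions for independent walks, exclusion and the voter model. Polymers with time correlations were studied under mixing assumptions by Chen [C24] for $d\ge3$, and by Parekh [P25] for vanishing disorder in $d=1$.

**3.** Non-freezing cannot be dropped: for a static Bernoulli potential all $\lambda_p$ equal $\max V$. The exclusion process has absorbing configurations, and the contact process and the voter model are not reversible, so these three systems are not covered. We also leave open whether $\alpha=1$ under phase coexistence, and whether a single critical $\kappa$ separates the two regimes in Theorem 1.3.

**4.** The proof has two parts.

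(I) Without mixing or monotonicity it is hard to control how the annealed path measure changes the *spins* near the walk. We look at the *clocks* instead. Their law is i.i.d. at every temperature, and the walk can only slow them down, because $L_x\le0$. We detect this by a quadratic statistic on coarse-grained blocks, as Lacoin [La10] did for i.i.d. disorder. Our statistic is built from pairs of blocks that are mirror images in time. Its annealed mean is then a sum of squares of self-adjoint operators, which can be estimated without a ground state or a spectral gap.

(II) Mass that is spread over many sites grows at the annealed rate, by the law of large numbers. Since $\lambda_0<\lambda_1$, the mass cannot always be spread out. The environment seen by the mass is not in equilibrium, so this step needs an annealed lower bound that is uniform in the initial configuration.

Section 2 reduces the theorems to four propositions, which are proved in Sections 3–6. Appendix A treats the existence of the exponents, and Appendix B proves two lemmas used in Section 4.

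## 2. Four key propositions and proof of Theorems 1.1–1.3

**Proposition 2.1.** *Suppose that $d\le2$ and $\xi$ is non-freezing, or that $\eta$ is a stochastic Ising model and $\kappa$ is small enough. Then there are $n\in\mathbb N$, $c>0$ and events $\mathcal A_N$ such that, for large $N$,*
$$\mathbb P(\mathcal A_N^c)\le e^{-cN},\qquad \mathbb E[U(Nn)\mathbf 1_{\mathcal A_N}]\le e^{\lambda_1Nn-cN}. \tag{2.1}$$

**Proposition 2.2.** *Let $\eta$ be a stochastic Ising model. If $d\le2$, or if $\eta$ is exponentially mixing, then*
$$\liminf_{t\to\infty}\frac1t\log\inf_{\eta\in\Omega}\mathbb E_\eta U(t)\ge\lambda_1. \tag{2.2}$$

**Proposition 2.3.** *If $\lambda_0<\lambda_1$ and (2.2) holds, then the solution localizes with some frequency $\alpha>0$. If $\pi$ is the only stationary measure, then one may take $\alpha=1$.*

**Proposition 2.4.** *The conclusion of Theorem 1.3(ii) holds for every exponentially mixing reversible particle system in $d\ge3$.*

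**Proof of Theorems 1.1–1.3.** Assume (2.1). Markov's inequality gives $\lambda_0\le\lambda_1-c/n$. By Cauchy–Schwarz,
$$\mathbb EU(Nn)\le e^{\lambda_1Nn-cN}+e^{-cN/2}\,\mathbb E[U(Nn)^2]^{1/2},$$
so $\lambda_2\ge\lambda_1+c/2n$. By Hölder's inequality the increments $p\lambda_p-(p-1)\lambda_{p-1}$ are non-decreasing in $p\in\mathbb N$. The second exceeds the first, so their running averages $\lambda_p$ increase strictly. This proves (1.3) in Theorems 1.1 and 1.3(i).

The localization claims now follow from Propositions 2.2–2.3. Indeed, the stationary measure is unique under exponential mixing, and in $d\le2$ every stationary measure is Gibbs (Lemma 4.1 with $\Lambda=\{0\}$ and $f_0=1$). Proposition 2.4 gives Theorem 1.3(ii). ∎

## 3. Proof of Proposition 2.1

Section 3.1 states three lemmas and Section 3.2 derives the proposition from them. The lemmas are proved in Sections 3.3–3.5.

### 3.1 Three lemmas

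On the space of $f=(f_z)_{z\in\mathbb Z^d}$ with $\|f\|^2=\sum_z\pi(f_z^2)<\infty$, define
$$(\mathcal Gf)_z=\kappa(\Delta f)_z+V_zf_z+Lf_z .$$
The operators $L_D$ act on each component, and $\mathcal E_D(f)=\sum_z\mathcal E_D(f_z)$. By Lemma A.1, $H=\lambda_1-\mathcal G$ is non-negative. Let $h$ be its quadratic form, and put $S_t=e^{-tH}$ and $w=\max V-\min V$. Since $\Delta\le0$ and $\lambda_1\ge\min V$,
$$\mathcal E(f)\le h(f)+w\|f\|^2. \tag{3.1}$$

The first lemma says that states of low energy are sensitive to the updates near the walk.

**Lemma 3.1.** *If $\xi$ is non-freezing, then there are $r_*\in\mathbb N$ and $c_*>0$ such that, for all $f$,*
$$h(f)+\sum_z\mathcal E_{z+B_{r_*}}(f_z)\ge c_*\|f\|^2.$$
*For a stochastic Ising model the same $r_*,c_*$ work for all $\kappa\in(0,1]$.*

For a real functional $F$ of the walk and the clocks during $[0,n]$, define the operator
$$(\mathcal T[F]f)_z(\eta)=\mathbb E_\eta\mathrm E_z\Big[e^{\int_0^n(\xi(X_s,s)-\lambda_1)ds}\,F\,f_{X_n}(\eta_n)\Big].$$
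Thus $\mathcal T[1]=S_n$. The product of counting measure and $\pi$ is invariant for $(X,\eta)$, so Cauchy–Schwarz gives
$$\|\mathcal T[F]\|\le e^{wn}\sup_z(\mathbb E\mathrm E_zF^2)^{1/2}. \tag{3.2}$$

Choose integers $K\ge1$, $m_1\ge1$ and $\ell_1\ge r_*$, and put
$$m_k=4^{k-1}m_1,\qquad \ell_k=2^{k-1}\ell_1,\qquad n=2m_K,\qquad\ell=\ell_K .$$
For $k\le K$, let $\mathcal I_k$ be the partition of $[0,n)$ into intervals of length $2m_k$, and write $I^-,I^+$ for the two halves of an interval $I$. For $y\in\mathbb Z^d$, let $\mathcal D_{k,y}$ be the partition of $(\ell y+[-2\ell,2\ell)^d)\cap\mathbb Z^d$ into cubes of side $\ell_k$. Let $\omega(D\times I)$ be the number of clock rings in $D\times I$ minus its mean. Our statistic is
$$W_y=\frac1K\sum_{k=1}^K\frac1{|\mathcal I_k|}\sum_{I\in\mathcal I_k}\ \sum_{D\in\mathcal D_{k,y}}\frac{\omega(D\times I^-)\,\omega(D\times I^+)}{m_k^2}. \tag{3.3}$$

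The intervals $I$ are dyadic subintervals of $[0,n)$, so the rectangles $I^-\times I^+$ are disjoint. The terms of (3.3) are therefore orthogonal, and
$$\sigma^2:=\mathbb EW_y^2=\frac{4^d}{K^2}\,\frac{\ell_K^d}{m_K}\sum_{k=1}^K\frac{\ell_k^d}{m_k}. \tag{3.4}$$
Finally, put $\chi_y(z)=\prod_{i=1}^d\cos\big(\frac\pi2(z_i/\ell-y_i)\big)$ for $|z/\ell-y|_\infty<1$, and $\chi_y(z)=0$ otherwise. Then $\sum_y\chi_y^2=1$.

**Lemma 3.2.** *There are $\varepsilon_0\in(0,\frac14]$ and $c_1,C_1>0$, depending only on $d,w,c_*$, such that if $\kappa m_1\le\varepsilon_0\ell_1^2$, then for all $f$,*
$$\sum_y\langle\chi_yf,\mathcal T[W_y]\chi_yf\rangle\ge4c_1\|f\|^2-C_1n\,h(f).$$

For $b>0$, let $\overline W_y$ be $W_y$ truncated to $[-b,b]$. Let $\overline W_{y,j}$ be its shift by time $jn$.

**Lemma 3.3.** *There is a $C_2$, depending only on $d$, with the following property. Let $\mathcal A_N$ be the event that*
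$$\sum_{(y,j)\in\mathcal C}|\overline W_{y,j}|\le C_2\sigma|\mathcal C|$$
*for all connected $\mathcal C\subset\mathbb Z^d\times\mathbb N_0$ that contain the origin and have $|\mathcal C|\ge N$. Then, for each choice of the scales and of $b$, $\mathbb P(\mathcal A_N^c)$ decays exponentially in $N$.*

### 3.2 Proof of Proposition 2.1 subject to three lemmas

**1.** Put $c_2=c_1/(2de)$. We choose the scales so that
$$\kappa m_1\le\varepsilon_0\ell_1^2,\qquad(2d+2)C_2\sigma\le c_2. \tag{3.5}$$
If $d\le2$, take $m_1=1$ and then $\ell_1$ large enough for the first condition. By (3.4), $\sigma^2\le16\ell_1^4/K$, so the second condition holds for large $K$. This is the only place in the proof where the dimension matters.

For a stochastic Ising model in any dimension, take $K=1$ and $\ell_1=r_*$. Then $\sigma^2=4^dr_*^{2d}/m_1^2$, so the second condition holds for large $m_1$. The first then holds for small $\kappa$.

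**2.** By (3.2), we can choose $b$ with $\|\mathcal T[W_y-\overline W_y]\|\le c_1$ for all $y$. Define
$$Y=\sum_y\chi_y(X_0)\,\overline W_y\,\chi_y(X_n),\qquad R=1+\frac{|X_n-X_0|_1}\ell,\qquad F=Y-c_2R .$$
Then $\mathcal T[Y]=\sum_y\chi_y\mathcal T[\overline W_y]\chi_y$.

The operator $\mathcal T[e^{\pm(X_n-X_0)_i/\ell}]$ is the semigroup at time $n$ of $-H$ plus a bounded perturbation. The symmetric part of this perturbation has norm at most $2\kappa(\cosh(1/\ell)-1)\le2\kappa/\ell^2$. Hence the operator has norm at most $e^{2\kappa n/\ell^2}\le e$. Since $R\le\sum_{i,\pm}e^{\pm(X_n-X_0)_i/\ell}$, positivity gives $\|\mathcal T[R]\|\le2de$. Together with Lemma 3.2, this shows that
$$\langle f,\mathcal T[F]f\rangle\ge2c_1\|f\|^2-C_1n\,h(f). \tag{3.6}$$

**3.** We claim that $\|\mathcal T[e^{-\theta F}]\|<1$ for small $\theta>0$. In this step constants may depend on all earlier choices. As $F$ has exponential moments, (3.2) gives
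$$\mathcal T[e^{-\theta F}]=S_n-\theta\mathcal T[F]+O(\theta^2)$$
in operator norm.

Let $\|f\|=1$, $g=S_nf$ and $\delta=1-\|g\|^2$. By the spectral theorem, $\|f-g\|^2\le\delta$ and $n\,h(g)\le\delta$. Applying (3.6) to $g$, we get $\langle g,\mathcal T[F]f\rangle\ge2c_1-C\sqrt\delta$. Therefore, uniformly in $f$,
$$\|\mathcal T[e^{-\theta F}]f\|^2\le1-\delta-4c_1\theta+2C\theta\sqrt\delta+O(\theta^2)\le1-4c_1\theta+O(\theta^2).$$
This proves the claim. Fix such a $\theta$.

**4.** Let $Y_j,R_j,F_j$ be the shifts of $Y,R,F$ by time $jn$, and consider any path with $X_0=0$. Since $\sum_y\chi_y(z)\chi_y(z')\le1$, there are sites $y_j$ with $|y_j-X_{jn}/\ell|_\infty<1$ and $Y_j\le|\overline W_{y_j,j}|$. The points $(y_j,j)$, $0\le j<N$, start at the origin. They lie in a connected set of size between $N$ and $(2d+2)\sum_{j<N}R_j$.

By (3.5), on $\mathcal A_N$ we thus have $\sum_{j<N}F_j\le0$ for *every* path. So we may insert the factor $e^{-\theta\sum_{j<N}F_j}$ into the Feynman–Kac formula. With $t=Nn$, the Markov property gives
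$$\mathbb E[U(t)\mathbf 1_{\mathcal A_N}]\le e^{\lambda_1t}\big\langle\mathbf 1_{\{0\}},\mathcal T[e^{-\theta F}]^N\mathbf 1_{B_{t^2}}\big\rangle+e^{t\max V}\,\mathrm P_0(X_t\notin B_{t^2}).$$
The scalar product is at most $|B_{t^2}|^{1/2}\|\mathcal T[e^{-\theta F}]\|^N$, and the last term is superexponentially small. With Lemma 3.3, this proves (2.1). ∎

### 3.3 Proof of Lemma 3.1

**1.** Suppose that the lemma fails. Then there are unit vectors $f^j$ with
$$h(f^j)+\sum_z\mathcal E_{z+B_j}(f_z^j)\to0.$$
For the second assertion we allow $\kappa\in(0,1]$ to depend on $j$. Passing to $|f^j|$ increases neither term, and passing next to $S_1|f^j|$ changes the vector by $o(1)$.

We drop the index $j$, and write $g_z\approx0$ when $\sum_z\pi(g_z^2)\to0$. We may now assume that
$$f\ge0,\qquad\|f\|\to1,\qquad(Hf)_z\approx0,\qquad L_{z+x}f_z\approx0\quad\text{for each fixed }x. \tag{3.7}$$
Since $H+L$ is a bounded operator, $\|Lf\|$ stays bounded.

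Let $O_z,O'_z$ be the translates by $z$ of two fixed operators, each of which is either some $L_x$ or multiplication by a local function. We claim that, for fixed $y$,
$$O_zf_z\approx0\quad\Longrightarrow\quad\sum_z\Big\langle O'_zf_{z+y},\ O_z\Big(\kappa\sum_{|e|_1=1}f_{z+e}+V_zf_z\Big)\Big\rangle\to0. \tag{3.8}$$
As $(Hf)_z\approx0$, it suffices to show that $\sum_z\langle O'_zf_{z+y},O_zLf_z\rangle\to0$. Write $L=L_{z+B_\rho}+L'_z$, with $\rho$ so large that $L'_z$ commutes with $O_z$ and $O'_z$. The first part contributes $o(1)$ by (3.7). The second contributes $\sum_z\langle O'_zL'_zf_{z+y},O_zf_z\rangle$, which tends to zero because $\|Lf\|$ is bounded. This proves (3.8).

**2.** Apply (3.8) with $O_z=L_{z+x}$, $O'_z=V_z$ and $y=0$. By (3.7) the terms containing $\kappa$ vanish in the limit. Hence
$$\sum_z\mathcal E_{\{z+x\}}(V_zf_z)\to0\qquad\text{for each fixed }x. \tag{3.9}$$
Let $\eta$ have law $\pi$, and let $\eta'$ arise from $\eta$ by updates at $z+x_1,\dots,z+x_k$. For any $g$, the $L^2$-norm of $g(\eta')-g(\eta)$ is at most $\sum_i(2\mathcal E_{\{z+x_i\}}(g))^{1/2}$. Taking $g=f_z$ and $g=V_zf_z$, and using (3.7) and (3.9), we obtain
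$$\sum_z\mathbb E\big[(V_z(\eta')-V_z(\eta))^2f_z(\eta)^2\big]\to0 .$$

Let $\Omega_z$ be the set of configurations from which some sequence of at most $k$ updates in $z+B_k$ can change $V_z$. Only finitely many sequences and local patterns are involved, so
$$\mathbf 1_{\Omega_z}f_z\approx0. \tag{3.10}$$
For a stochastic Ising model, $\Omega_z=\Omega$ when $k$ is large. This contradicts $\|f\|\to1$ and proves the second assertion.

**3.** In the general case $\kappa>0$ is fixed. Suppose that $\mathbf 1_{\Omega_{z+x}}f_z\approx0$. Apply (3.8) with $O_z=\mathbf 1_{\Omega_{z+x}}$, $O'_z=1$ and $y=e$, a unit vector. Since $f\ge0$, we get $\mathbf 1_{\Omega_{z+x}}f_{z+e}\approx0$, which is the same property with $x-e$ in place of $x$. Starting from (3.10), we conclude that it holds for every $x$.

By non-freezing and compactness, for large $k$ finitely many of the sets $\Omega_x$ cover the support of $\pi$. Hence $\|f\|\to0$, a contradiction. ∎

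### 3.4 Proof of Lemma 3.2

Here constants depend only on $d,w,c_*$.

**1.** We first record a form of the IMS localization formula. Let $(\varphi_i)$ be functions on $\mathbb Z^d$ with $\sum_i\varphi_i^2\le\beta$ and $\sum_i(\varphi_i(z)-\varphi_i(z'))^2\le\beta\ell_k^{-2}$ for all neighbors $z,z'$. Then
$$\sum_ih(\varphi_if)\le2\beta\,h(f)+2d\beta\kappa\ell_k^{-2}\|f\|^2. \tag{3.11}$$
Indeed, add the function $(2\beta-\sum_i\varphi_i^2)^{1/2}$ to the family. This at most doubles the sum of squared differences. For the enlarged family, direct expansion gives
$$\sum_ih(\varphi_if)=2\beta\,h(f)+\frac\kappa2\sum_{z,e}\sum_i(\varphi_i(z+e)-\varphi_i(z))^2\,\pi(f_zf_{z+e}).$$
Since $h\ge0$, we may drop the added term on the left, and (3.11) follows.

**2.** Fix $k$ and $y$. Write $m=m_k$, and let $D$ range over $\mathcal D_{k,y}$. Define the self-adjoint operators
$$J_D=\frac1m\int_0^mS_sL_DS_{m-s}\,ds,\qquad A=\sum_DJ_D^2 .$$
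By the Mecke formula for Poisson processes, weighting by the number of rings at $x$ during a time interval inserts one extra update $\mathsf P_x$, at a time integrated over that interval. Subtracting the mean replaces $\mathsf P_x$ by $L_x$. Hence, for $I=[t,t+2m)$,
$$\sum_D\mathcal T\big[m^{-2}\,\omega(D\times I^-)\,\omega(D\times I^+)\big]=S_t\,A\,S_{n-t-2m}. \tag{3.12}$$

For any signs $\epsilon_D$ we have $|\langle g,\sum_D\epsilon_DL_Df\rangle|\le\mathcal E(g)^{1/2}\mathcal E(f)^{1/2}$. By (3.1), $\mathcal E(S_sf)\le(w+1/s)\|f\|^2$. Consequently,
$$\Big\|\sum_D\epsilon_DJ_D\Big\|\le\frac1m\int_0^m\Big(w+\frac1s\Big)^{1/2}\Big(w+\frac1{m-s}\Big)^{1/2}ds\le C .$$
Squaring the operator and averaging over independent signs, we find that $0\le A\le C$.

**3.** Let $f$ be a unit vector that vanishes wherever $\chi_y$ does, and suppose that $\varepsilon:=n\,h(f)+\varepsilon_0\le1$. Put $g_D=\varphi_Df$, where
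$$\varphi_D(z)=\min\big\{1,\ (2-\operatorname{dist}_\infty(z,D)/\ell_k)_+\big\}.$$
The supports of the $\varphi_D$ have bounded overlap, and $\kappa m\le\varepsilon_0\ell_k^2$. So (3.1) and (3.11) give
$$\sum_D\|g_D\|^2\le C,\qquad\sum_D\mathcal E(g_D)\le C,\qquad m\sum_Dh(g_D)\le C\varepsilon .$$
The cubes $D$ cover the $r_*$-neighborhood of the support of $f$, and $\ell_k\ge r_*$. By Lemma 3.1,
$$\sum_D\mathcal E_D(g_D,f)=\sum_{z,D}\varphi_D(z)\,\mathcal E_D(f_z)\ge c_*-\varepsilon. \tag{3.13}$$
All terms in this sum are non-negative, so distant clocks cannot cancel the effect of the clocks near the walk.

For $s\le m$, (3.1) and the inequality $(1-S_s)^2\le\min(1,sH)$ give $\mathcal E(S_sg-g)\le Cm\,h(g)$. By Cauchy–Schwarz and the disjointness of the cubes,
$$\begin{aligned}\Big|\sum_D\big[\mathcal E_D(S_sg_D,S_{m-s}f)-\mathcal E_D(g_D,f)\big]\Big|&\le\Big(\sum_D\mathcal E(S_sg_D-g_D)\Big)^{1/2}\mathcal E(S_{m-s}f)^{1/2}\\&\quad+\Big(\sum_D\mathcal E(g_D)\Big)^{1/2}\mathcal E(S_{m-s}f-f)^{1/2}\ \le\ C\sqrt\varepsilon .\end{aligned}$$
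Averaging over $s$ and using (3.13), we obtain
$$c_*-C\sqrt\varepsilon\le-\sum_D\langle g_D,J_Df\rangle\le C\langle f,Af\rangle^{1/2}. \tag{3.14}$$

**4.** For $t\le n$ we have $\|S_tf-f\|^2\le n\,h(f)$. By (3.14) and $\|A\|\le C$, there are therefore $c,\varepsilon_1>0$ such that $\langle f,S_tAS_{n-t-2m}f\rangle\ge c$ whenever $n\,h(f)\le\varepsilon_1$ and $\varepsilon_0\le\varepsilon_1$. If $n\,h(f)>\varepsilon_1$, then this quantity is still at least $-C$.

By (3.3), $\mathcal T[W_y]$ is an average of the operators (3.12). For arbitrary $f$ we conclude that
$$\langle\chi_yf,\mathcal T[W_y]\chi_yf\rangle\ge c\|\chi_yf\|^2-Cn\,h(\chi_yf),$$
with constants that do not depend on $\varepsilon_0\le\varepsilon_1$. Summing over $y$ and applying (3.11) with $k=K$ gives the lower bound $(c-C\varepsilon_0)\|f\|^2-Cn\,h(f)$. It remains to take $\varepsilon_0$ small. ∎

### 3.5 Proof of Lemma 3.3

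We follow the covering argument for greedy lattice animals [CGGK93, M02].

The variable $W_y$ is a quadratic form, with zero diagonal, in the i.i.d. centered variables $\omega(\{x\}\times[i,i+1))$. Two applications of Burkholder's inequality give $\|W_y\|_{d+2}\le C_0\sigma$, with $C_0$ depending only on $d$. Call $(y,j)$ *$i$-large* if $|\overline W_{y,j}|>2^iC_0\sigma$. This has probability at most $p_i=2^{-i(d+2)}$. Because of the truncation, only finitely many $i\in\mathbb N_0$ occur. Put $l_i=\lceil p_i^{-1/(d+1)}\rceil$.

A connected set of size $k$ that contains the origin is traced by a walk of at most $2k$ steps. Sample this walk every $l_i$ steps, and record the cells of side $l_i$ in which the samples lie. These cells and the cells touching them cover the set. There are at most $e^{C(k/l_i+1)}$ such covers, and each has at most $C(k/l_i+1)/p_i$ points.

The variables $\overline W_{y,j}$ are independent within each residue class of $y$ modulo $4$. By Hölder's inequality, the number $Z$ of $i$-large points in a given cover satisfies $\mathbb Ee^Z\le e^{C(k/l_i+1)}$. So, except with probability $e^{-k/l_i}$, no cover contains more than $C'(k/l_i+1)$ such points.

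Sum these probabilities over $i$ and over $k\ge N$. Outside an event of probability exponentially small in $N$, every connected $\mathcal C$ of size $k\ge N$ that contains the origin satisfies
$$\frac1{C_0\sigma}\sum_{(y,j)\in\mathcal C}|\overline W_{y,j}|\le k+C'\sum_i2^i\Big(\frac k{l_i}+1\Big).$$
Since $2^i/l_i\le2^{-i/(d+1)}$ and the sum is finite, for large $N$ the right-hand side is at most $C''k$, with $C''$ depending only on $d$. ∎

## 4. Proof of Proposition 2.2

### 4.1 A controlled process and two more lemmas

Call $f$ *admissible* if, for some box $\Lambda=B_R$, the function $f_z$ is local and strictly positive for $z\in\Lambda$ and vanishes for $z\notin\Lambda$. The *controlled process* on $\Lambda\times\Omega$ is obtained from $(X,\eta)$ by multiplying the rate of each jump $(z,\eta)\to(z',\eta')$ by $f_{z'}(\eta')/f_z(\eta)$. It is reversible for $f_z^2(\eta)\pi(d\eta)$. Write $\widetilde{\mathbb E}$ for its expectation.

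Let $U^z(t)$ be the total mass when $u(\cdot,0)=\delta_z$. Restrict the Feynman–Kac formula to paths that stay in $\Lambda$, change measure to the controlled process, and apply Jensen's inequality. This gives
$$\log\mathbb E_\eta U^z(t)\ge\widetilde{\mathbb E}_{z,\eta}\int_0^t\frac{\mathcal Gf}f(X_s,\eta_s)\,ds-C_f,\qquad z\in\Lambda. \tag{4.1}$$

Let $\eta^{x,s}$ be $\eta$ with the spin at $x$ set to $s$. For local $\phi$, define the local function
$$\mathsf D\phi(\eta)=\sum_{s\in\Sigma}\Big(\sum_z\big[\phi(\tau_z\eta^{0,s})-\phi(\tau_z\eta)\big]\Big)^2 .$$
The next two lemmas concern stochastic Ising models in $d\le2$. They are proved in Appendix B.

**Lemma 4.1.** *Every stationary law of the controlled process is proportional to $f_z^2(\eta)\pi'(d\eta)$ for some Gibbs measure $\pi'$.*

**Lemma 4.2.** *For every local $F$ and $\delta>0$ there is a local $\phi$ such that $\mu(\phi)=\mu(F)$ and $\mu(\mathsf D\phi)\le\delta$ for all translation-invariant Gibbs measures $\mu$.*

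### 4.2 Proof of Proposition 2.2 subject to two lemmas

Fix $\lambda<\lambda_1$. By Lemma A.1 there is a finitely supported $f^*$ with local components such that $\langle f^*,(\mathcal G-\lambda)f^*\rangle>0$. After replacing it by $|f^*|$ plus a small multiple of the indicator of a box, we may assume that it is admissible. Steps 1–3 treat $d\le2$, and Step 4 treats exponential mixing.

**1.** Put $\Gamma\psi(\eta)=\frac12\sum_x\int\mathsf P_x(\eta,d\eta')(\psi(\eta')-\psi(\eta))^2$. Define
$$\psi=\Big(\sum_z(f_z^*\circ\tau_{-z})^2\Big)^{1/2},\qquad F=(V-\lambda)\psi^2-\frac\kappa2\sum_{|e|_1=1}(\psi\circ\tau_e-\psi)^2-(1+\varepsilon)\Gamma\psi .$$
By translation invariance and the triangle inequality in $\ell^2$, we have $\pi(F)\ge\langle f^*,(\mathcal G-\lambda)f^*\rangle$ when $\varepsilon=0$. Fix $\varepsilon>0$ with $\pi(F)>0$.

Let $\theta,\delta>0$, and take $\phi$ from Lemma 4.2. For $\Lambda=B_R$, put
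$$\Phi=\frac\theta{|\Lambda|^{1/2}}\sum_{z\in\Lambda}\phi\circ\tau_z,\qquad f_z=\mathbf 1_\Lambda(z)\,(\psi\circ\tau_z)\,e^{\Phi/2}.$$
We claim that, for suitable $\theta,\delta,R$,
$$\langle f,(\mathcal G-\lambda)f\rangle_{\pi'}>0\qquad\text{for every Gibbs measure }\pi'. \tag{4.2}$$

**2.** Let $(\pi'_R)$ be any sequence of Gibbs measures. Put $\mu_R=e^\Phi\pi'_R/\pi'_R(e^\Phi)$, and let $\bar\mu_R$ be the average of its images under $\tau_z$, $z\in\Lambda$. Changing one spin changes $\Phi$ by $o(1)$ as $R\to\infty$. Hence every limit point $\bar\mu$ of $(\bar\mu_R)$ is a translation-invariant Gibbs measure.

The marginals of any two Gibbs measures on a box $B_{R'}$ have ratio at most $e^{CR'^{\,d-1}}$, with $C$ depending only on the interaction. So, for large $R$, Jensen's inequality gives
$$\mu_R(\Phi)\ge\log\pi'_R(e^\Phi)\ge\pi(\Phi)-CR^{d-1}.$$
Divide by $\theta|\Lambda|^{1/2}$ and use $d\le2$. We get
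$$\bar\mu(F)=\bar\mu(\phi)\ge\pi(\phi)-C/\theta=\pi(F)-C/\theta .$$

Next, for $z\in\Lambda$,
$$\Gamma f_z\le(1+\varepsilon)e^\Phi\,(\Gamma\psi)\circ\tau_z+(1+\varepsilon^{-1})\|\psi\|_\infty^2\,\Gamma(e^{\Phi/2}).$$
Moreover, uniformly in $\eta$,
$$e^{-\Phi}\,\Gamma(e^{\Phi/2})\le\frac{\theta^2}{|\Lambda|}\sum_{x\in\Lambda}(\mathsf D\phi)\circ\tau_x+o(1).$$
The edges leaving $\Lambda$ contribute only a surface term. Therefore
$$\frac{\langle f,(\mathcal G-\lambda)f\rangle_{\pi'_R}}{|\Lambda|\,\pi'_R(e^\Phi)}\ge\bar\mu_R(F)-C'\theta^2\bar\mu_R(\mathsf D\phi)-o(1),$$
with $C'$ depending only on $\psi$ and $\varepsilon$. The lower limit of the right-hand side is at least $\pi(F)-C/\theta-C'\theta^2\delta$. This is positive if we choose first $\theta$ large and then $\delta$ small. As the sequence $(\pi'_R)$ was arbitrary, (4.2) holds for large $R$.

**3.** Use this $f$ in (4.1) with $z=0$, along any sequence of times $t\to\infty$ and of initial configurations. The controlled process is Feller on a compact space, so every limit point of its time-averaged laws is stationary. By Lemma 4.1 and (4.2), the continuous function $\mathcal Gf/f$ has mean larger than $\lambda$ under every stationary law. Hence the left-hand side of (2.2) is at least $\lambda$.

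**4.** Now assume exponential mixing, and use $f^*$ in (4.1). Let $t\,g_t(z,\eta)$ be the expectation on the right-hand side of (4.1). The functions $g_t$ are uniformly bounded. Their mean under the normalized measure $(f^*)^2\pi$ does not depend on $t$ and exceeds $\lambda$. So there is a $c>0$ with
$$\pi\Big(\max_zg_t(z,\cdot)>\lambda+c\Big)\ge c\qquad\text{for all }t .$$
By finite speed of propagation for the controlled process, $g_t$ changes by $o(1)$ when $\eta$ is modified outside $B_{Ct}$.

Changing the initial spins one at a time shows that any two copies of the environment differ at a given site at time $s$ with probability at most $a(s)$. So, with probability $1-o(1)$, the copy started from $\eta$ agrees with a stationary copy on $B_{Ct}$ at time $\sqrt t$. Also $u(z,\sqrt t)\ge e^{-C\sqrt t}$ for $z\in\Lambda$. The Markov property and (4.1) give
$$\inf_\eta\mathbb E_\eta U(\sqrt t+t)\ge e^{\lambda t-O(\sqrt t)}.$$
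In both cases the proof ends by letting $\lambda\uparrow\lambda_1$. ∎

## 5. Proof of Proposition 2.3

Put
$$\lambda_*=\liminf_{T\to\infty}\frac1T\inf_\eta\mathbb E_\eta\log U(T),\qquad\alpha=\frac{\lambda_1-\lambda_0}{\lambda_1-\lambda_*}.$$
Then $\min V\le\lambda_*\le\lambda_0$, so $\alpha\in(0,1]$. Let $(\mathcal F_t)$ be the filtration generated by $\eta_0$, the clocks and the marks.

**1.** Fix $\varepsilon,\delta>0$. Let $\mathcal B_t$ be the event that the $k$ largest values of $\bar u(\cdot,t)$ sum to less than $1-\varepsilon$. We claim that $T$ and $k$ can be chosen so that, for all $t$,
$$\frac1T\,\mathbb E\Big[\log\frac{U(t+T)}{U(t)}\,\Big|\,\mathcal F_t\Big]\ge\lambda_*-\delta+(\lambda_1-\lambda_*)\mathbf 1_{\mathcal B_t}. \tag{5.1}$$
Given $\mathcal F_t$, the ratio has the law of $\sum_x\bar u(x,t)U^x(T)$ under $\mathbb P_{\eta_t}$, with the weights held fixed. By concavity of the logarithm, the left-hand side of (5.1) is at least $\lambda_*-\delta$ for large $T$. By (2.2), we may also take $T$ so large that
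$$\varepsilon\inf_\eta\mathbb E_\eta U(T)\ge2e^{(\lambda_1-\delta/2)T}.$$

On $\mathcal B_t$, remove the $k$ largest values of $\bar u(\cdot,t)$. What remains is a function $v\le1/k$ of total mass between $\varepsilon$ and $1$. The variables $U^x(T)$ are bounded. By finite speed of propagation, their covariances tend to zero with the distance, uniformly in the initial configuration. Hence the variance of $\sum_xv(x)U^x(T)$ tends to zero as $k\to\infty$, uniformly in $v$ and $\eta_t$.

By Chebyshev's inequality, on $\mathcal B_t$ the ratio exceeds $e^{(\lambda_1-\delta/2)T}$ with conditional probability tending to one. It is always at least $e^{T\min V}$. So (5.1) holds for large $k$.

**2.** For $s\in[0,T)$, let $\beta_s$ be the upper density of those $j\in\mathbb N$ for which $\mathcal B_{s+jT}$ occurs. Sum (5.1) along $t=s+jT$, and use the strong law for martingales with bounded increments. This gives
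$$\lambda_0\ge\lambda_*-\delta+(\lambda_1-\lambda_*)\beta_s\qquad\text{a.s.}$$
With $\delta=\varepsilon(\lambda_1-\lambda_*)$ we get $\beta_s\le1-\alpha+\varepsilon$. Integrating over $s$, by Fubini's theorem and Fatou's lemma, we obtain (1.4).

**3.** Suppose that $\pi$ is the only stationary measure. For fixed $T$, the function $g(\eta)=\mathbb E_\eta\log u(0,T)$ is continuous. Restrict the walk to be at $0$ at the times $s+jT$, and average over $s\in[0,T)$. We get
$$\mathbb E_\eta\log U(t)\ge\frac1T\int_0^t\mathbb E_\eta\,g(\eta_s)\,ds-C_T .$$
By unique ergodicity, the time average of $\mathbb E_\eta\,g(\eta_s)$ tends to $\pi(g)$ uniformly in $\eta$. Thus $\lambda_*\ge T^{-1}\mathbb E\log u(0,T)$. Letting $T\to\infty$ gives $\lambda_*=\lambda_0$, that is, $\alpha=1$. ∎

## 6. Proof of Proposition 2.4

We may assume that $\pi(V)=0$. For continuous $f$, let $\operatorname{osc}_xf$ be the largest change of $f$ caused by changing the spin at $x$, and put $[f]=\sum_x\operatorname{osc}_xf$. Definition 1.8 implies that
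$$|\mathbb E_\eta f(\eta_t)-\pi(f)|\le a(t)[f]. \tag{6.1}$$

**Lemma 6.1.** *There is a $C$ such that, for all large $\kappa$ and all $t$, the function $\psi_t(\eta)=e^{-\lambda_1t}\mathbb E_\eta U(t)$ satisfies $C^{-1}\le\psi_t\le C$ and $[\psi_t]\le C$.*

### 6.1 Proof of Proposition 2.4 subject to Lemma 6.1

**1.** Let $\mathcal G_p=L+\sum_{i=1}^p(\kappa\Delta_{x_i}+V_{x_i})$ be the analogue of $\mathcal G$ for $p$ walks. For $\varepsilon>0$, the function $\psi=\varepsilon\int_0^\infty e^{-\varepsilon t}\psi_t\,dt$ obeys the bounds of Lemma 6.1. By the resolvent equation, the family $f_z=\psi\circ\tau_z$ satisfies $\mathcal Gf\le(\lambda_1+\varepsilon)f$ pointwise.

Put $\Psi_{\mathbf x}=\prod_i\psi\circ\tau_{x_i}$. An update at $y$ changes the $i$-th factor by a relative amount at most $\delta(y-x_i)$, where $\|\delta\|_1\le C$. Expanding the product gives
$$\frac{\mathcal G_p\Psi}\Psi\le p(\lambda_1+\varepsilon)+\sum_{i<j}\gamma(x_i-x_j),\qquad\gamma(x)=C_p\sum_y\delta(y)\delta(y+x).$$
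The norm $\|\gamma\|_1$ is bounded uniformly in $\kappa$ and $\varepsilon$. For finitely supported $f$ with local components, the ground-state transformation yields
$$\langle f,\mathcal G_pf\rangle\le\Big\langle f^2,\frac{\mathcal G_p\Psi}\Psi\Big\rangle-\kappa\sum_{\{\mathbf x,\mathbf x'\}}\pi\Big(\Psi_{\mathbf x}\Psi_{\mathbf x'}\Big(\frac{f_{\mathbf x}}{\Psi_{\mathbf x}}-\frac{f_{\mathbf x'}}{\Psi_{\mathbf x'}}\Big)^2\Big),$$
where the sum runs over the edges of $\mathbb Z^{dp}$.

Since $d\ge3$, every finitely supported $g$ on $\mathbb Z^d$ satisfies $\|g\|_\infty^2\le C\|\nabla g\|_2^2$. Apply this to $f/\Psi$ in each variable $x_i$, with the other variables fixed. For large $\kappa$, the gradient term then absorbs the potential $\sum_{i<j}\gamma(x_i-x_j)+\mathbf 1\{x_1=x_2\}$. Letting $\varepsilon\downarrow0$, we obtain
$$\mathcal G_p+\mathbf 1\{x_1=x_2\}\le p\lambda_1\qquad\text{for }\kappa\ge\kappa_p. \tag{6.2}$$
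By Lemma A.1, $\lambda_1=\dots=\lambda_p$. We may take $\kappa_p\ge\kappa_2$.

**2.** Let $g_R=\mathbf 1\{x_1=x_2\in B_R\}$. By (6.2) with $p=2$,
$$\int_0^\infty\langle g_R,e^{t(\mathcal G_2-2\lambda_1)}g_R\rangle\,dt=\sup_f\big\{2\langle g_R,f\rangle-\langle f,(2\lambda_1-\mathcal G_2)f\rangle\big\}\le|B_R| .$$
Divide by $|B_R|$ and let $R\to\infty$. Translation invariance and Fatou's lemma give
$$\int_0^\infty e^{-2\lambda_1t}\,\mathbb E\sum_xu(x,t)^2\,dt\le1. \tag{6.3}$$

**3.** Put $Z_t=e^{-\lambda_1t}U(t)$. For $s\le t$, consider the martingale
$$M_s=\mathbb E[Z_t\mid\mathcal F_s]=e^{-\lambda_1s}\sum_xu(x,s)\,\psi_{t-s}(\tau_x\eta_s).$$
It lies between $C^{-1}Z_s$ and $CZ_s$, and it is purely discontinuous, with jumps at the clock rings. By Lemma 6.1 and Young's convolution inequality, its predictable bracket has density at most $Ce^{-2\lambda_1s}\sum_xu(x,s)^2$.

Thus (6.3) gives $\sup_t\mathbb EZ_t^2<\infty$. Since $\mathbb EZ_s\ge C^{-1}$, there is a $c>0$ with $\mathbb P(Z_s\ge c)\ge c$ for all $s$. By Doob's inequality and (6.3), $\sup_{s\le s'\le t}|M_{s'}-M_s|$ tends to zero in $L^2$ as $s\to\infty$, uniformly in $t$. Consequently, $\inf_tZ_t>0$ with positive probability.

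This event contains its shifts by $(x,1)$, $x\in\mathbb Z^d$, so it has probability one by (A.1). Hence $\lambda_0=\lambda_1$, and (6.3) shows that $\int_0^\infty\max_x\bar u(x,t)^2\,dt<\infty$ a.s. Since $\bar u(x,t+s)\ge e^{-(2d\kappa+w)s}\bar u(x,t)$, the integrand tends to zero. ∎

### 6.2 Proof of Lemma 6.1

Put $I_t=\int_0^t\xi(X_s,s)\,ds$, and consider the semigroup
$$\mathcal K_tf(\eta)=\mathbb E_\eta\mathrm E_0\big[e^{I_t}f(\tau_{X_t}\eta_t)\big].$$
Let $b=[V]\int_0^\infty a(t)\,dt$, $Q=2e^{b+1}$ and $Q'=(b+1)Q^4$. Fix $T>0$ with $a(T)Q'\le\frac14$. We show that, for large $\kappa$, $\mathcal K_T$ preserves the cone
$$\{f>0:\ \sup f\le Q^2\inf f,\ \ [f]\le Q'\pi(f)\}.$$

By (6.1), $|\mathbb E_\eta I_T|\le b$ for every path $X$. Up to time $T$, the covariances of $\xi$ tend to zero with the distance, uniformly in $\eta$. Also $|X_s-X_{s'}|\to\infty$ in probability as $\kappa\to\infty$, for $s\ne s'$. By Chebyshev's inequality,
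$$\epsilon(X):=\sup_\eta\mathbb P_\eta(|I_T|>b+1)\to0\quad\text{in probability as }\kappa\to\infty .$$
Let $f$ be in the cone, with $\pi(f)=1$. By (6.1), the mean of $f(\tau_{X_T}\eta_T)$ lies in $[\frac34,\frac54]$. Hence $Q^{-1}\le\mathcal K_Tf\le Q$ for large $\kappa$.

Now couple two copies $\eta,\eta'$ that initially differ only at $x$, and use the same walk for both. The two integrands defining $\mathcal K_Tf$ differ by at most
$$e^{I_T\vee I'_T}\sum_y\Big(Q^2\operatorname{osc}_yV\int_0^T\mathbf 1\{\eta_s\ne\eta'_s\text{ at }X_s+y\}\,ds+\operatorname{osc}_yf\ \mathbf 1\{\eta_T\ne\eta'_T\text{ at }X_T+y\}\Big).$$
Take the expectation, then the supremum over initial pairs, and then the sum over $x$. The event $I_T\vee I'_T\le b+1$ contributes at most $e^{b+1}(bQ^2+\frac14)$. Its complement contributes at most
$$C_T\,\mathrm E_0\sum_y\min\Big\{\sup_{s\le T}q_s(y),\ 2\epsilon(X)\Big\},$$
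which tends to zero by dominated convergence. So $[\mathcal K_Tf]\le(b+1)Q^3\le Q'\pi(\mathcal K_Tf)$, and the cone is preserved.

It follows that $\mathcal K_{jT}1$ is in the cone for all $j$. For the remaining time $s<T$, we use the same coupling with the crude bound $|I_s|\le wT$. Hence, for all $t$,
$$\sup\mathcal K_t1\le C\inf\mathcal K_t1,\qquad[\mathcal K_t1]\le C\inf\mathcal K_t1,$$
with $C$ independent of $\kappa$. The supremum is submultiplicative in $t$, the infimum is supermultiplicative, and both grow at rate $\lambda_1$. So $\inf\mathcal K_t1\le e^{\lambda_1t}\le\sup\mathcal K_t1$, which gives the claim. ∎

## Appendix A. The Lyapunov exponents

The arguments here are standard (compare [GdHM10]). The operator $\mathcal G_p$ is defined in Section 6.1, and $\mathcal G_1=\mathcal G$.

**Lemma A.1.** *The limits (1.2) exist and are the same for $U(t)$ and $u(0,t)$. The first holds a.s. and in mean, and is constant. Moreover, $p\lambda_p=\sup\operatorname{spec}\mathcal G_p$ for $p\in\mathbb N$.*

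**Proof. 1.** Write $\mathbb E[U(t)^p]$ with $p$ independent walks. Endpoints outside $B_{t^2}$ contribute a superexponentially small amount. The rest is at most $|B_{t^2}|^{p/2}\|e^{t\mathcal G_p}\|$. Conversely, let $f$ be a finitely supported unit vector with local components. Then
$$e^{t\langle f,\mathcal G_pf\rangle}\le\langle f,e^{t\mathcal G_p}f\rangle\le C_f\,\mathbb E[u(0,t+2)^p],$$
where one unit of time at each end is used to move between $0$ and the support of $f$. This proves the annealed claims.

**2.** The process $(\eta_t)$ is ergodic under spatial shifts, being a factor of the product of $\pi$ and an i.i.d. field. Let $\vartheta_{x,1}$ be the shift by $x$ in space and by $1$ in time. For a bounded random variable $Y$,
$$Y\ge Y\circ\vartheta_{x,1}\ \text{ for all }x\quad\Longrightarrow\quad Y\text{ is a.s. constant}. \tag{A.1}$$
Indeed, stationarity forces equality a.s., and then $Y\circ\vartheta_{0,1}$ is invariant under spatial shifts.

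For rational $v$, Kingman's theorem shows that $t^{-1}\log u(vt,t)$ converges a.s. and in mean, along the integers $t$ with $vt\in\mathbb Z^d$. Call the limit $\lambda(v)$. A detour of bounded duration and length at each end changes $u$ by a bounded factor, so (A.1) applies and $\lambda(v)$ is constant. By reversibility of the environment and of the walk,
$$\mathbb E\log u(0,2t)\ge2\,\mathbb E\log u(vt,t).$$
Hence $\lambda(v)\le\lambda(0)$.

For large $C_0$, the sites with $|y|_\infty>C_0t$ contribute negligibly to $U(t)$. Take a finite rational $\varepsilon$-net of $[-C_0,C_0]^d$. Let $t'$ be the first multiple of its common denominator above $(1+\varepsilon)t$. For large $t$, each remaining site $y$ is within distance $C\varepsilon t$ of some $vt'$ with $v$ in the net, and so $u(y,t)\le e^{C'\varepsilon t}u(vt',t')$. Letting $\varepsilon\downarrow0$ gives $\limsup t^{-1}\log U(t)\le\lambda(0)$. The reverse bound follows from $U(t)\ge u(0,t)$. ∎

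## Appendix B. Proof of Lemmas 4.1–4.2

### B.1 Proof of Lemma 4.1

This is the argument of Holley and Stroock [HS77], with the position of the walk as an extra coordinate.

Let $\mu$ be stationary and put $\Lambda_n=B_{nr}$. Take $n$ so large that all $f_z$ depend only on spins in $\Lambda_{n-2}$. Let $\mu_n$ be the law of $\zeta=(z,\eta|_{\Lambda_n})$, which is strictly positive by irreducibility. Let $J(\zeta,\zeta')$ be the stationary flux from $\zeta$ to $\zeta'$. For $x\in\Lambda_n\cup\{*\}$, put
$$e_x^n=\sum\big(J(\zeta,\zeta')-J(\zeta',\zeta)\big)\log\frac{J(\zeta,\zeta')}{J(\zeta',\zeta)}\ \ge0 .$$
The sum runs over the changes of the spin at $x$, or over the jumps of the walk when $x=*$. The summand is convex and homogeneous in the two fluxes, so $e_x^n$ is non-decreasing in $n$. Put $E_n=\sum_xe_x^n$.

Let $w_n(\zeta)$ be $f_z^2$ times the Boltzmann weight in $\Lambda_n$ with free boundary condition, and put $G=\log(\mu_n/w_n)$. Stationarity gives
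$$\sum_{\zeta,\zeta'}\big(J(\zeta,\zeta')-J(\zeta',\zeta)\big)\big(G(\zeta)-G(\zeta')\big)=0 .$$
For moves of the walk or of a spin in $\Lambda_{n-1}$, detailed balance gives $G(\zeta)-G(\zeta')=\log[J(\zeta,\zeta')/J(\zeta',\zeta)]$. For the other moves this identity holds up to a bounded error. Since $(s-t)\log(s/t)\ge(s-t)^2/(s+t)$ and $d\le2$, Cauchy–Schwarz yields
$$E_n\le C\sum_{x\in\Lambda_n\setminus\Lambda_{n-1}}\sqrt{e_x^n}\le C'\sqrt{n\,(E_n-E_{n-1})}.$$

If some $E_{n_0}$ is positive, then $E_{n-1}^{-1}-E_n^{-1}\ge c/n$ for all $n>n_0$. This is impossible because $\sum1/n$ diverges. So $\mu$ satisfies detailed balance. The jumps of the walk show that $\mu(z,d\eta)/f_z^2(\eta)$ does not depend on $z$. The spin changes show that this measure is a multiple of a Gibbs measure. ∎

### B.2 Proof of Lemma 4.2

We combine the detectability lemma, in the form proved by Anshu, Arad and Vidick [AAV16], with Chebyshev polynomials. This combination was used for quantum spin systems by Gosset and Huang [GH16], and for Glauber dynamics in [MSW25]. Norms refer to $L^2(\mu)$, and no constant depends on $\mu$.

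**1.** Let $\mathsf E_x$ resample the spin at $x$ from its conditional Gibbs law. This operator does not depend on $\mu$ and is an orthogonal projection in $L^2(\mu)$. It commutes with $\mathsf E_y$ when $|x-y|_\infty>r$. Let $\Pi$ be the product of all $\mathsf E_x$, taken one residue class modulo $r+1$ after another, and put $T=\Pi^*\Pi$. Then $0\le T\le1$. Both $\Pi$ and $T$ preserve $\mu$-means, and they enlarge the support of a local function by a bounded distance. For local $g$ we claim that
$$\sum_x\|(1-\mathsf E_x)\Pi g\|^2\le C\langle g,(1-T)g\rangle. \tag{B.1}$$

List the sites $x_1,\dots,x_N$ of a large box class by class. Put $g_0=g$ and $g_j=\mathsf E_{x_j}g_{j-1}$, so that $g_N=\Pi g$. The quantity $\|(1-\mathsf E_{x_i})g_j\|$ vanishes at $j=i$. At a later step $j$ it does not increase if $|x_j-x_i|_\infty>r$, and otherwise it increases by at most $\|g_j-g_{j-1}\|$. So the left-hand side of (B.1) is at most
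$$C\sum_j\|g_j-g_{j-1}\|^2=C\big(\|g\|^2-\|\Pi g\|^2\big),$$
as claimed.

**2.** Define the polynomial $Q_n$ of degree $n-1$ by $Q_n(\cos^2\theta)=\big(\sin(n\theta)/(n\sin\theta)\big)^2$. Then $Q_n(1)=1$. For $t\in[0,1)$ and $s=n^2(1-t)$, we have $0\le Q_n(t)\le\min(1,1/s)$, and so $sQ_n(t)^2\le\min(s,1/s)$. Consequently,
$$\sum_{n=2,4,8,\dots}n^2(1-t)Q_n(t)^2\le3,\qquad t\in[0,1]. \tag{B.2}$$

Put $\phi_n=\Pi\,Q_n(T)F$. It depends on at most $C_Fn^d\le C_Fn^2$ spins, and $\mu(\phi_n)=\mu(F)$. The single-site conditional probabilities are bounded below. So Cauchy–Schwarz, translation invariance and (B.1) give
$$\mu(\mathsf D\phi_n)\le C'_F\,n^2\sum_x\|(1-\mathsf E_x)\phi_n\|^2\le C''_F\,\big\langle F,n^2(1-T)Q_n(T)^2F\big\rangle .$$
Let $\phi=N^{-1}\sum_{j=1}^N\phi_{2^j}$. By convexity and (B.2), $\mu(\mathsf D\phi)\le3C''_F\|F\|_\infty^2/N$. This is at most $\delta$ for large $N$. ∎
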